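\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Cone avoiding closed sets with an ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Liu's theorem that if no member of a countable join-closed class $\mathcal M$ computes a strong constant-bound enumeration of a closed set $\mathcal Q\subseteq 2^\omega$, then every set or its complement has an infinite subset $G$ such that no $G\oplus C$ with $C\in\mathcal M$ computes one. The closed set is arbitrary. A compactness argument and a maximality argument produce an ultrafilter, and $G$ is built by ordinary Mathias forcing with reservoirs in that ultrafilter. As applications we recover Liu's results that (1) $\mathsf{RT}^2_2$ does not imply $\mathsf{WWKL}_0$, and (2) every set or its complement has an infinite subset computing no real of positive effective dimension.
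\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

How much information can be coded into all the infinite subsets of a set $A$ and of its complement $\bar A$ at once? The question comes from the study of Ramsey's theorem for pairs, $\mathsf{RT}^2_2$. Following work of Seetapun and Slaman \cite{SS} and of Cholak, Jockusch and Slaman \cite{CJS}, Dzhafarov and Jockusch \cite{DJ} showed that no noncomputable set can be coded in this way. Liu \cite{Liu12} showed that one cannot make all these subsets have PA degree, and in \cite{Liu15} he extended this result to general closed sets. This paper gives a new proof of that extension.

For a closed set $\mathcal Q\subseteq 2^\omega$, let $Q_n$ be the set of initial segments of length $n$ of members of $\mathcal Q$, and let $Q=\bigcup_n Q_n$.

\begin{definition}[Beigel et al.\ \cite{Beigel}, Liu \cite{Liu15}]
A \emph{strong $k$-enumeration} of $Q$ is a function assigning to each $n$ a set of at most $k$ strings, given by its canonical index, that meets $Q_n$. A \emph{strong constant-bound enumeration} is a function that has this property for some $k\geq1$.
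\end{definition}

In the recent literature these functions are called constant-bound traces. Every member of $\mathcal Q$ computes one, with $k=1$.

\begin{theorem}[Liu \cite{Liu15}]
\label{main}
Let $\mathcal M$ be a countable class of sets closed under $\oplus$, and let $\mathcal Q\subseteq2^\omega$ be closed. Suppose that no member of $\mathcal M$ computes a strong constant-bound enumeration of $Q$. Then for every set $A$ there is an infinite $G$, contained in $A$ or in $\bar A$, such that for no $C\in\mathcal M$ does $G\oplus C$ compute a strong constant-bound enumeration of $Q$.
\end{theorem}

Liu's proof forces with effectively closed classes of partitions, each part of which carries two stems. Avoidance theorems of the same kind were later proved for the Erd\H os--Moser theorem by Patey \cite{Pthesis} and for the pigeonhole principle on trees by Chong, Li, Liu and Yang \cite{CLLY}. See \cite{PS} for a recent application.

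The work closest to ours is that of Monin and Patey \cite{MP22}; see also the notes \cite{Pnotes}. They develop a theory of $\Pi^0_2$ partition regular classes and partition generic sets, which lets them choose between $A$ and $\bar A$ before the construction begins. They use it to reprove the avoidance of PA degrees and of reals of positive dimension, the latter through a theorem whose conclusion concerns strong $1$-enumerations.

We also choose the side in advance, but we need neither that theory nor Liu's combinatorics of partitions. We prove the following statement.

\begin{theorem}
\label{ultra}
Let $\mathcal M$ and $\mathcal Q$ be as in Theorem \ref{main}. There is a nonprincipal ultrafilter $\mathcal U$ on $\omega$ such that for all $B_0,B_1,\ldots\in\mathcal U$ there is an infinite set $G$ for which
\begin{itemize}
\item $G\subseteq B_0$, and $G-B_s$ is finite for every $s$, and
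\item for no $C\in\mathcal M$ does $G\oplus C$ compute a strong constant-bound enumeration of $Q$.
\end{itemize}
\end{theorem}

Theorem \ref{main} follows by taking every $B_s$ to be whichever of $A$ and $\bar A$ lies in $\mathcal U$. Allowing a sequence of sets adds no work, and it yields Liu's main application without a separate argument for cohesive sets. Recall that $\mathsf{WWKL}_0$ asserts that every binary tree of positive measure has a path.

\begin{corollary}[Liu \cite{Liu15}]
\label{wwkl}
$\mathsf{RCA}_0+\mathsf{RT}^2_2$ does not prove $\mathsf{WWKL}_0$.
\end{corollary}

Several of our ingredients come from earlier work. Forcing with reservoirs in an ultrafilter is classical \cite{Mathias}, and reservoirs in partition regular classes were used in computability theory by Dorais \cite{Dorais} and by Monin and Patey \cite{MP21,MP22}. Using compactness to quantify over all partitions, in place of one that cannot be computed, goes back to \cite{SS,CJS,DJ}. The idea of extracting in this way an enumeration whose bound is the sum of the given bounds is Liu's, and our Lemma \ref{cover} descends from \cite[Lemma 4.6]{Liu15}. The maximal family in the proof of Lemma \ref{choice} is analogous to the $\mathcal M$-minimal largeness classes of \cite{MP21}. What we believe to be new is the ultrafilter of Lemma \ref{choice}, together with its derivation from Lemma \ref{cover}. No result of these papers is assumed.

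Section \ref{sec2} fixes notation. Section \ref{sec3} explains the idea and introduces the two notions we use. Section \ref{sec4} proves Theorem \ref{ultra}. Section \ref{sec5} contains the applications, and Section \ref{sec6} compares the proof with earlier ones.

\section{Preliminaries}
\label{sec2}

Fix $\mathcal M$ and $\mathcal Q$ as in Theorem \ref{main}. We identify subsets of $\omega$ with binary sequences and write $2^n$ for the set of binary strings of length $n$. As in \cite{Liu15}, $Z/\sigma$ is the result of overwriting the first $|\sigma|$ bits of $Z$ with the string $\sigma$. All ultrafilters are nonprincipal ultrafilters on $\omega$.

Apart from Zorn's lemma, we use two standard facts. A family of subsets of $\omega$ whose finite intersections are all infinite extends to an ultrafilter. By compactness, the emptiness of a $\Pi^{0,C}_1$ subclass of $(2^\omega)^r$ is a $C$-c.e.\ property of its index.

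\begin{definition}
\label{enum}
An \emph{enumerator} with \emph{parameter} $C\in\mathcal M$ and \emph{bound} $k\geq1$ is a Turing functional $\Psi^Z=\Phi_e^{Z\oplus C}$ such that, for all $Z$ and $n$ with $\Psi^Z(n)\!\downarrow$,
\begin{enumerate}
\item $\Psi^Z(n)$ is (the canonical index of) a subset of $2^n$ of size at most $k$, and
\item $\Psi^Z(m)\!\downarrow$ for all $m<n$.
\end{enumerate}
\end{definition}

There are countably many enumerators. If $\Psi$ is one, then so is $Z\mapsto\Psi^{Z/\sigma}$ for each string $\sigma$.

If $C\in\mathcal M$ and $G\oplus C$ computes a strong $k$-enumeration of $Q$, then $\Psi^G$ is such an enumeration for some enumerator $\Psi$. Indeed, on input $n$ let $\Psi$ run the given reduction on $0,\ldots,n$. If all these computations halt with sets of size at most $k$, let it output the strings of length $n$ in the last set. Otherwise let it diverge. It therefore suffices to meet, for each enumerator $\Psi$, the requirement
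\[
R_\Psi:\qquad \text{for some $n$, either }\Psi^G(n)\!\uparrow\text{ or }\Psi^G(n)\cap Q_n=\emptyset .
\]

\section{Basic ideas and some facts}
\label{sec3}

\subsection{Satisfying one requirement}
Suppose we have built an initial segment of $G$, and its remaining elements are to come from a reservoir $X$ in an ultrafilter $\mathcal U$. We can meet $R_\Psi$ by using elements of $X$ to produce a wrong output, or by shrinking $X$ within $\mathcal U$ to ensure divergence. We are stuck only if $X$ produces no wrong output and no member of $\mathcal U$ ensures divergence. We shall choose $\mathcal U$ so that this never happens.

A single set producing only correct outputs does not help us to enumerate $Q$, since we may be unable to compute it. Finitely many such sets covering $\omega$ do help, since we can search through all covers at once. So there should be no such cover, and this leaves room for an ultrafilter avoiding all these sets.

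\subsection{Some definitions and facts}
For an enumerator $\Psi$ and a set $X$, let
\[
\Out_n(\Psi,X)=\{\Psi^Z(n): Z\subseteq X\text{ and }\Psi^Z(n)\!\downarrow\}.
\]
This is a finite family of subsets of $2^n$, and it is monotone in $X$.

\begin{definition}
\label{safe}
A set $X$ is \emph{safe} for $\Psi$ if, for all sufficiently large $n$, every member of $\Out_n(\Psi,X)$ meets $Q_n$. We say that $\Psi$ is \emph{alive} on an ultrafilter $\mathcal U$ if $\Out_n(\Psi,X)\neq\emptyset$ for all $n$ and all $X\in\mathcal U$.
\end{definition}

\begin{fact}
\label{dead}
If no member of $\mathcal U$ is safe for $\Psi$, then $\Psi$ is alive on $\mathcal U$.
\end{fact}

\begin{proof}
If $\Out_n(\Psi,X)=\emptyset$, then by Definition \ref{enum}(2) the same holds for all larger $n$, so $X$ is vacuously safe for $\Psi$.
\end{proof}

\begin{fact}
\label{common}
If $\Psi$ is alive on $\mathcal U$, then $\bigcap_{Y\in\mathcal U}\Out_n(\Psi,Y)\neq\emptyset$ for every $n$.
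\end{fact}

\begin{proof}
Choose $X\in\mathcal U$ for which the nonempty finite family $\Out_n(\Psi,X)$ has least size. For every $Y\in\mathcal U$ we then have $\Out_n(\Psi,X)=\Out_n(\Psi,X\cap Y)\subseteq\Out_n(\Psi,Y)$.
\end{proof}

\section{Construction and verification}
\label{sec4}

\subsection{The ultrafilter}
The ultrafilter is provided by two lemmas, which we prove at the end of this section.

\begin{lemma}
\label{cover}
Let $\Psi_1,\ldots,\Psi_r$ be enumerators, not necessarily distinct, that are alive on the same ultrafilter $\mathcal U$. If $X_i$ is safe for $\Psi_i$ for each $i$, then $X_1\cup\cdots\cup X_r$ is not cofinite.
\end{lemma}

\begin{lemma}
\label{choice}
There is an ultrafilter $\mathcal U$ such that, whenever an enumerator $\Psi$ is alive on $\mathcal U$, no member of $\mathcal U$ is safe for $\Psi$.
\end{lemma}

\subsection{Construction}
Fix $\mathcal U$ as in Lemma \ref{choice}, and let $B_0,B_1,\ldots\in\mathcal U$. We may assume that $\mathcal M\ne\emptyset$, since otherwise there are no requirements. List the enumerators as $\Psi_0,\Psi_1,\ldots$.

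A \emph{condition} is a pair $(\sigma,X)$ with $\sigma\in2^{<\omega}$ and $X\in\mathcal U$. A set \emph{satisfies} it if it equals $Z/\sigma$ for some $Z\subseteq X$. No effectiveness is required of $X$. Let $\sigma_0$ be the empty string and let $X_0=B_0$.

\emph{Step $s$.} Given $(\sigma_s,X_s)$, consider the enumerator $\Theta^Z=\Psi_s^{Z/\sigma_s}$. We first define a condition $(\tau,Y)$.

\textbf{Case i}: $\Theta$ is alive on $\mathcal U$. Then $X_s$ is not safe for $\Theta$, so there are $n$ and $Z\subseteq X_s$ such that $\Psi_s^{Z/\sigma_s}(n)$ converges to a set disjoint from $Q_n$. Let $\tau$ be an initial segment of $Z/\sigma_s$ longer than both $\sigma_s$ and the use of this computation, and let $Y=X_s$.

\textbf{Case ii}: $\Theta$ is not alive on $\mathcal U$. Choose $n$ and $X\in\mathcal U$ with $\Out_n(\Theta,X)=\emptyset$. Let $\tau=\sigma_s$ and $Y=X_s\cap X$.

In either case $Y$ is infinite. Pick $x\in Y$ with $x\geq|\tau|$, and put
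\[
\sigma_{s+1}=\tau\,0^{x-|\tau|}\,1,\qquad X_{s+1}=Y\cap B_{s+1}.
\]

\subsection{Verification}
Let $G=\bigcup_s\sigma_s$. Each step adds an element, so $G$ is infinite. The reservoirs decrease, and each new element comes from the current reservoir. Hence $G$ satisfies every condition in the construction, including the intermediate conditions $(\tau,Y)$. In particular $G\subseteq B_0$, and each $G-B_s$ is finite.

Let $n$ be the number chosen at step $s$. In Case i, $G$ extends $\tau$, so $\Psi_s^G(n)$ is disjoint from $Q_n$. In Case ii, $G=Z/\sigma_s$ for some $Z\subseteq X$, so $\Psi_s^G(n)=\Theta^Z(n)$ diverges. Thus every requirement is met. Theorems \ref{ultra} and \ref{main} will follow once the two lemmas are proved.

\begin{proof}[Proof of Lemma \ref{cover}]
Suppose that $W=X_1\cup\cdots\cup X_r$ is cofinite. Then $W$ is computable and belongs to $\mathcal U$. Let $C\in\mathcal M$ be the join of the parameters of the $\Psi_i$, and let $k$ be the sum of their bounds. Call $D\subseteq2^n$ \emph{$n$-unavoidable} if every tuple $(Y_1,\ldots,Y_r)$ of sets with union $W$ satisfies
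\begin{equation}
\label{eq}
\text{for some $i$, some member of $\Out_n(\Psi_i,Y_i)$ is a subset of $D$.}
\end{equation}

(1) \emph{The relation ``$D$ is $n$-unavoidable'' is $C$-c.e.} By the use principle, \eqref{eq} holds iff there are $i$ and a finite $F\subseteq Y_i$ such that $\Psi_i^F(n)$ converges to a subset of $D$. So the tuples with union $W$ that fail \eqref{eq} form a $\Pi^{0,C}_1$ class, uniformly in $n$ and $D$. The relation says that this class is empty.

(2) \emph{For every $n$ there is an $n$-unavoidable set of size at most $k$.} By Fact \ref{common}, choose $D_i\in\bigcap_{Y\in\mathcal U}\Out_n(\Psi_i,Y)$ for each $i$. The set $D=D_1\cup\cdots\cup D_r$ has size at most $k$. If $Y_1\cup\cdots\cup Y_r=W$, then some $Y_i$ belongs to $\mathcal U$, and $D_i$ witnesses \eqref{eq}.

(3) \emph{There is an $N$ such that for $n\geq N$ every $n$-unavoidable set meets $Q_n$.} Apply \eqref{eq} to the tuple $(X_1,\ldots,X_r)$, and use that each $X_i$ is safe for $\Psi_i$.

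Given $n\geq N$, by (1) and (2) we can find, computably in $C$, an $n$-unavoidable set of size at most $k$. By (3) it meets $Q_n$. For $n<N$, take the initial segments of length $n$ of the strings found for $N$. Thus $C$ computes a strong $k$-enumeration of $Q$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{choice}]
For a family $\mathcal S$ of enumerators, call a set \emph{$\mathcal S$-safe} if it is safe for some member of $\mathcal S$. Call $\mathcal S$ \emph{proper} if no finite union of $\mathcal S$-safe sets is cofinite. The empty family is proper, and so is the union of any chain of proper families. Hence there is a maximal proper family $\mathcal S$.

Any finitely many complements of $\mathcal S$-safe sets have infinite intersection, so there is an ultrafilter $\mathcal U$ containing no $\mathcal S$-safe set. Let $\mathcal S'$ be the family of all enumerators alive on $\mathcal U$. By Fact \ref{dead}, $\mathcal S\subseteq\mathcal S'$. By Lemma \ref{cover}, $\mathcal S'$ is proper. By maximality $\mathcal S'=\mathcal S$, so $\mathcal U$ contains no $\mathcal S'$-safe set, as required.
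\end{proof}

\section{Applications}
\label{sec5}

Corollary \ref{wwkl} is obtained by running the classical ultrafilter proof of Ramsey's theorem with the ultrafilter of Theorem \ref{ultra}.

\begin{proof}[Proof of Corollary \ref{wwkl}]
For each pair $(e,k)$ put $n=\langle e,k\rangle+k+2$. If $\varphi_e(n)$ converges to a set of at most $k$ strings, remove from $2^\omega$ all extensions of its members of length $n$. The measure removed for this pair is at most $k2^{-n}\leq2^{-\langle e,k\rangle-2}$. What remains is a $\Pi^0_1$ class $\mathcal Q$ of measure at least $1/2$, so $\mathcal Q=[T]$ for a computable tree $T$ of positive measure. Call a set \emph{weak} if it computes no strong constant-bound enumeration of $Q$. By construction $\emptyset$ is weak.

Let $C$ be weak and let $f\colon[\omega]^2\to2$ be $C$-computable. Take $\mathcal U$ from Theorem \ref{ultra}, with $\mathcal M$ the class of $C$-computable sets. For each $x$ let $g(x)$ be the color for which
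\[
B_{x+1}=\{y>x:f(\{x,y\})=g(x)\}\in\mathcal U,
\]
and let $i$ be the color for which $B_0=g^{-1}(i)\in\mathcal U$. The theorem gives an infinite $G$ such that $G\oplus C$ is weak and, for each $x\in G$, $f(\{x,y\})=i$ for all but finitely many $y\in G$. Choosing elements of $G$ greedily, $G\oplus C$ computes an infinite homogeneous set for $f$.

By iteration we obtain weak sets $\emptyset=C_0\leq_TC_1\leq_T\cdots$ such that every $2$-coloring of pairs computable from some $C_s$ has an infinite homogeneous set computable from some $C_t$. The Turing ideal they generate is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$. It contains $T$ but no path through $T$.
\end{proof}

Liu observes in \cite[Section 5]{Liu15} that his construction adapts to countably many closed sets. The same is true of ours.

\begin{theorem}
\label{many}
Let $\mathcal Q^1\subseteq\mathcal Q^2\subseteq\cdots$ be closed sets, each satisfying the hypothesis of Theorem \ref{main} for the same $\mathcal M$. Then Theorem \ref{ultra} holds with $\mathcal U$ and $G$ serving for all the $\mathcal Q^j$ simultaneously.
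\end{theorem}

\begin{proof}
Let each enumerator carry an additional index $j$, its \emph{target}, and read its requirement and its safe sets with respect to $\mathcal Q^j$. There are still countably many enumerators. In the proof of Lemma \ref{cover}, take $\mathcal Q=\mathcal Q^j$, where $j$ is the largest target of $\Psi_1,\ldots,\Psi_r$. Item (3) still holds, because the closed sets increase. In the construction, give $\Theta$ the target of $\Psi_s$. Nothing else changes.
\end{proof}

\begin{corollary}[Liu \cite{Liu15}]
For every $A$ there is an infinite subset of $A$ or of $\bar A$ that computes no real of positive effective Hausdorff dimension, and hence no Martin-L\"of random real.
\end{corollary}

\begin{proof}
The effective dimension of $Z$ is $\liminf_n K(Z\upharpoonright n)/n$, where $K$ is prefix-free complexity. If it is positive, then $Z$ belongs to one of the increasing closed sets
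\[
\mathcal Q^j=\{Z:(\forall n)\ K(Z\upharpoonright n)\geq n/j-j\},\qquad j\geq1.
\]
A computable strong constant-bound enumeration of $Q^j$ would give members of $Q^j_n$ of complexity $O(\log n)$, which is impossible for large $n$. Apply Theorem \ref{many} with $\mathcal M$ the class of computable sets.
\end{proof}

\section{Remarks}
\label{sec6}

\begin{remark}
The components of the proof in \cite{Liu15} are accounted for as follows. Disperse sequences, supporters and the \textit{Cross} operation serve there to force divergence while keeping a cover of $\omega$. Their role is taken by item (2) in the proof of Lemma \ref{cover}. Covers occur only inside that lemma, so the conditions need no partition trees, and no path through a tree of parts has to be chosen at the end. Since $\mathcal U$ selects the side, there are no pairs of stems and no record of which side has made progress. Since every reservoir is infinite and lies inside that side, no lemma is needed to make $G$ infinite.
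\end{remark}

\begin{remark}
In \cite{MP22} the side is chosen by showing that $A$ or $\bar A$ is partition generic in a suitable class, and the avoidance argument is then carried out for partition generic sets. Here the avoidance argument is finished before $A$ is mentioned, and the only property required of a reservoir is membership in $\mathcal U$. In particular, one ultrafilter selects a suitable color for every finite coloring of $\omega$.
\end{remark}

\begin{remark}
The use of the axiom of choice does not weaken the result. Theorem \ref{main} is a $\Pi^1_2$ statement, so by Shoenfield absoluteness a proof of it in $\mathsf{ZFC}$ yields one in $\mathsf{ZF}$.
\end{remark}

\end{document}
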